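\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rigidity of entire solutions to K\"ahler-Ricci flow]{Rigidity of entire self-shrinking and ancient solutions to K\"ahler-Ricci flow in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entire self-shrinking solution to the K\"ahler-Ricci flow on $\C^m$ has a quadratic potential if that potential grows faster than logarithmically, or if the soliton is gradient. Completeness is not assumed. The first statement is a case of a Liouville theorem for ancient solutions, in which the logarithmic threshold is optimal.
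\end{abstract}

\maketitle

\section{Introduction}

We characterize the quadratic self-shrinkers on $\C^m$ for every $m\ge1$.

\begin{theorem}\label{A}
Let $u$ be a smooth plurisubharmonic solution on all of $\C^m$ to
\begin{equation}\label{KR}
\ln\det u_{i\bar j}=\frac12\,x\cdot Du-u .
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(a)] $u$ is a quadratic polynomial.
\item[(b)] For some holomorphic quadratic form $Q$, we have $(u-\re Q)/\ln|x|\to+\infty$ as $|x|\to\infty$.
\item[(c)] The soliton field $\frac12x\cdot D$ is a gradient for the metric $(u_{i\bar j})$.
\end{enumerate}
\end{theorem}

Here $x=(z^1,\dots,z^m)$ is also regarded as a point of $\mathbb R^{2m}$. If $u$ solves \eqref{KR}, then $v(x,t)=-tu(x/\sqrt{-t})$ solves
\begin{equation}\label{flow}
v_t=\ln\det v_{i\bar j},
\end{equation}
and the metrics $g_{i\bar j}=v_{i\bar j}$ move by the K\"ahler-Ricci flow. The implication (b)$\Rightarrow$(a) does not need self-similarity. It comes from a Liouville theorem for ancient solutions whose hypotheses involve no derivatives.

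\begin{theorem}\label{B}
Let $v$ be a smooth solution to \eqref{flow} on $\C^m\times(-\infty,-1]$, plurisubharmonic in $x$. Suppose there is a continuous family $T_\tau\in GL(m,\C)$, $\tau\ge1$, for which the rescaled potentials
\[
u_\tau(y)=\frac{v(T_\tau y,-\tau)-v(0,-\tau)}{\tau}
\]
have the following properties.
\begin{enumerate}
\item[(i)] They are bounded above on each ball, uniformly in $\tau$.
\item[(ii)] For every $A>0$ there is $C_A$ such that $u_\tau(y)\ge A\ln(1+|y|^2)-C_A$ for all $y$ and $\tau$.
\end{enumerate}
Then $v(x,t)=P(x)+at$, where $P$ is a quadratic polynomial and $a$ is a constant. The conclusion fails if \textup{(ii)} is assumed for only one value of $A$, however large.
\end{theorem}

The implication (c)$\Rightarrow$(a) comes from a statement with no growth condition at all.

\begin{theorem}\label{C}
Let $(M,g,f)$ be a connected gradient shrinking K\"ahler-Ricci soliton, that is, $R_{i\bar j}+f_{i\bar j}=g_{i\bar j}$ with $\nabla f$ real holomorphic. Assume that the vector field $\nabla f$ is complete; the metric need not be. If $f$ has a nondegenerate local minimum at $p$, then the scalar curvature at $p$ is nonnegative. If it is zero, then $(M,g)$ is flat $\C^m$.
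\end{theorem}

Rigidity for \eqref{KR} was proved by Chau, Chen and Yuan \cite{CCY} under an inverse quadratic lower bound on $(u_{i\bar j})$, and by Drugan, Lu and Yuan \cite{DLY} for complete metrics. W.~Wang proved it for strictly convex $u$ \cite{W2}, and for $m=1$ with no assumption \cite{W1}, improving a result of Ding and Xin \cite{DX}. A recent analogue for the $J$-equation is in \cite{PW}. For $m\ge2$ these results on \eqref{KR} all rest on a positivity or completeness assumption on the Hessian. Condition (b) concerns only the size of $u$, and condition (c) is local.

Theorem \ref{B} applies to stationary solutions as well. In that case it contains the theorem of Chu and Liu \cite{CL}, which answered a question of Sz\'ekelyhidi: an entire solution to $\det u_{i\bar j}=1$ with $C^{-1}(1+|x|^2)\le u\le C(1+|x|^2)$ is quadratic. Hu and Sheng \cite{HS} showed that the lower bound alone suffices for that equation. Neither result is used here. In Theorem \ref{B} no rate of growth and no scaling law is prescribed; both are part of the conclusion.

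For complete metrics, the conclusion of Theorem \ref{C} follows from the work of Chen \cite{Ch} and of Pigola, Rimoldi and Setti \cite{PRS}. Conlon and Deruelle \cite{CD} showed that every complete gradient shrinker on $\C^m$ is flat, and Esparza and Zhang \cite{EZ} proved uniqueness of complete gradient shrinkers on any complex manifold. Completeness of $g$ implies that of $\nabla f$ \cite{Z}. The converse is false, by the examples in Remark \ref{sharp}.

We do not claim that every entire solution to \eqref{KR} is quadratic when $m\ge2$. Also, our examples show that the threshold is optimal in Theorem \ref{B}, and for soliton fields arbitrarily close to $\frac12x\cdot D$, but not for \eqref{KR} itself.

The difficulty in Theorem \ref{B} is that, without completeness, there is no distance function with which to localize the maximum principle. The potential gives a positive supersolution of the linearized equation, but the subsolutions we must control grow just as fast. We overcome this by placing below the potential a sum of plurisubharmonic functions, one for each scale. Their caloric extensions have a bounded sum, so one of them is small. This is an analytic form of the idea behind Doob's maximal inequality for martingales. We then use two familiar devices: rescaling time to bound the phase $\ln\det v_{i\bar j}$, as in \cite{GLZ}, and second difference quotients to bound the Hessian, as in \cite{BT}. The proof of Theorem \ref{C} uses weighted integration, in the spirit of \cite{DX}. A divergence-free vector field shows that the weighted volume is always finite.

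\section{Proof of Theorem \ref{B}}

The last sentence of the theorem is proved in Remark \ref{sharp}. In this section constants depend only on $m$, $v$, the family $(T_\tau)$ and their subscripts. They never depend on $\tau$.

For a solution $w$ to \eqref{flow}, let $\cL_w=\partial_t-w^{i\bar j}\partial_i\partial_{\bar j}$. Concavity of $\ln\det$ gives
\begin{equation}\label{conc}
\cL_w(w'-w)\le0\quad\text{if }(w'_{i\bar j})>0\text{ and }w'_t\le\ln\det w'_{i\bar j}.
\end{equation}
Write $\phi=v_t$ for the phase, and put
\[
|x|_\tau=|T_\tau^{-1}x|,\qquad \kappa_\tau=\ln\frac{\tau^m}{|\det T_\tau|^2},\qquad I_\tau=[-1,-1/\tau].
\]
The function
\[
w^\tau(y,s)=\frac{v(T_\tau y,\tau s)-v(0,-\tau)}{\tau}-(s+1)\kappa_\tau
\]
solves \eqref{flow} on $\C^m\times I_\tau$, with $w^\tau(\cdot,-1)=u_\tau$ and $w^\tau_s=\phi-\kappa_\tau$.

We first show that (i) and (ii) persist on $I_\tau$.

\begin{lemma}\label{bar}
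For all $R,A\ge1$ we have $w^\tau\le C_R$ on $B_R\times I_\tau$, and $w^\tau\ge A\ln(1+|y|^2)-C_A$ on $\C^m\times I_\tau$.
\end{lemma}

\begin{proof}
On $B_{2R}$ let $b=-(m+1)\ln\bigl(1-|y|^2/(4R^2)\bigr)$. Then $\det b_{i\bar j}=\bigl((m+1)/(4R^2)\bigr)^me^b$. Hence
\[
\overline w=\sup_{B_{2R}}u_\tau+(s+2)\,b+m(s+1)\ln(2m+2)
\]
satisfies $\overline w_s\ge\ln\det\overline w_{i\bar j}$ for $-1\le s<0$. It is at least $u_\tau$ at $s=-1$ and tends to $+\infty$ at $\partial B_{2R}$. By the comparison principle $w^\tau\le\overline w$, and (i) gives the first bound.

For the second, let
\[
\underline w_A=\bigl(A-(m+1)s\bigr)\ln(1+|y|^2).
\]
The complex Hessian of $\ln(1+|y|^2)$ has determinant $(1+|y|^2)^{-m-1}$, and $A-(m+1)s\ge1$. So $\partial_s\underline w_A\le\ln\det(\underline w_A)_{i\bar j}$. By (ii), $\underline w_A-w^\tau\le C_A$ at $s=-1$. Moreover $w^\tau(y,s)$ differs from
\[
|s|\,u_{\tau|s|}\bigl(T_{\tau|s|}^{-1}T_\tau y\bigr)
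\]
by a continuous function of $s$. For fixed $\tau$, condition (ii) and the continuity of the family therefore show that $\underline w_A-w^\tau\to-\infty$ as $|y|\to\infty$, uniformly on $I_\tau$. By \eqref{conc} and the maximum principle, $\underline w_A-w^\tau\le C_A$ on $\C^m\times I_\tau$.
\end{proof}

Next we compare different scales. Let $U(x,t)=v(x,t)-v(0,t)$, so that
\[
U(T_\tau y,\tau s)=\tau\bigl(w^\tau(y,s)-w^\tau(0,s)\bigr).
\]
Lemma \ref{bar} gives $|w^\tau(0,s)|\le C$ on $I_\tau$. Multiplying all the $T_\tau$ by one large constant preserves (i) and (ii) and does not change $U$. After doing so, Lemma \ref{bar} provides a constant $K\ge2$ such that, for $-\tau\le t\le-1$,
\begin{equation}\label{U}
U(x,t)\ge\tau(1+\ln|x|_\tau)\ \text{ if }|x|_\tau\ge1,\qquad U(x,t)<K\tau\ \text{ if }|x|_\tau\le2 .
\end{equation}
Use \eqref{U} at $t=-1$, for both $\tau$ and $K\tau$. If $|x|_\tau=2$, then $U<K\tau$, so $|x|_{K\tau}<1$. If $|x|_{K\tau}=1$, then $U<K^2\tau$, so $|x|_\tau\le e^{K^2}$. Thus
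\begin{equation}\label{nest}
e^{-K^2}|x|_\tau\le|x|_{K\tau}\le\tfrac12|x|_\tau .
\end{equation}

Fix $\tau\ge2$, and abbreviate $w=w^\tau$, $I=I_\tau$ and $\cL=\cL_w$. For $j\ge0$ define
\[
|y|_j=|T_\tau y|_{K^j\tau},\qquad D_j=\{|y|_j<2\},\qquad \ell_j(y)=\max\{0,\ln|y|_j\}.
\]
By \eqref{nest}, the ellipsoids $D_j$ exhaust $\C^m$, with $D_0=B_2$ and
\[
\overline D_j\subset D_{j+1},\qquad D_j\subset B_{2\exp(jK^2)}.
\]
By \eqref{U} for $K^j\tau$,
\begin{equation}\label{wj}
|w|\le CK^j\ \text{ on }\overline D_j\times I,\qquad w\ge K^j-C\ \text{ on }\{|y|_j\ge1\}\times I .
\end{equation}

Set $\Psi=w-\underline w_1+C_0$. Lemma \ref{bar} gives $w\ge2\underline w_1-C$, and $\underline w_1\ge0$. So we can choose $C_0$, independent of $\tau$, such that
\begin{equation}\label{Psi}
1+\tfrac12|w|\le\Psi\le|w|+C_0,\qquad \cL\Psi\ge0 .
\end{equation}
The last inequality is \eqref{conc}. The next lemma is the main point of the proof.

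\begin{lemma}\label{key}
For each $N\ge1$ there are nonnegative continuous functions $h_0,\dots,h_{N-1}$ on $\overline D_N\times I$, solving $\cL h_j=0$ away from the parabolic boundary, such that
\[
h_j\ge\ln2\ \text{ on }\partial D_j\times I,\qquad \sum_{j=0}^{N-1}K^jh_j\le C\Psi .
\]
The constant $C$ is independent of $N$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{sum}
\sum_{j\ge0}K^j\ell_j\le C\Psi\quad\text{on }\C^m\times I .
\end{equation}
The sum vanishes where $|y|\le1$. For any other $y$, let $J$ be the largest index with $|y|_J>1$. By \eqref{nest}, $\ell_j(y)\le K^2(J+1-j)$ for $j\le J$. The sum is therefore at most $CK^J$, and $K^J\le C\Psi$ by \eqref{wj} and \eqref{Psi}. This proves \eqref{sum}.

On the compact set $\overline D_N\times I$ the operator $\cL$ is uniformly parabolic with smooth coefficients. Let $h_j$ solve $\cL h_j=0$ with the values $\ell_j$ on the parabolic boundary. Then $h_j\ge0$. Since $\ln|y|_j$ is plurisubharmonic and independent of time, the maximum principle also gives $h_j\ge\ln|y|_j$. In particular $h_j\ge\ln2$ on $\partial D_j\times I$. Finally, $\sum K^jh_j\le C\Psi$ holds on the parabolic boundary by \eqref{sum}, and hence everywhere because $\cL\Psi\ge0$.
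\end{proof}

\begin{lemma}\label{max}
Let $s_1\in I$, and let $q$ be a smooth function on $\C^m\times[-1,s_1]$ with $\cL q\le0$ and $q(\cdot,-1)\le0$. Suppose there is $B>0$ such that $q\le BK^j$ on $\overline D_j\times[-1,s_1]$ for all $j$. Then $q\le0$.
\end{lemma}

\begin{proof}
Fix $(y,s)$, choose $k$ with $y\in D_k$, and let $N>k$. By Lemma \ref{key} there is $j$ with $k\le j<N$ and
\[
K^jh_j(y,s)\le\frac{C\Psi(y,s)}{N-k}.
\]
The inequality $q\le BK^jh_j/\ln2$ holds on the parabolic boundary of $D_j\times[-1,s_1]$, and so at $(y,s)$. Let $N\to\infty$.
\end{proof}

We can now bound the phase. Put
\[
\Omega_\tau=\{|x|_\tau<1\}\times[-\tau/2,-1].
\]
Each $\Omega_\tau$ with $\tau\ge2$ contains $(0,-1)$. By \eqref{nest}, these sets cover $\C^m\times(-\infty,-1]$.

\begin{lemma}\label{phase}
We have $|\phi|\le C$ on $\C^m\times(-\infty,-1]$, and $|\kappa_\tau|\le C$ for $\tau\ge2$.
\end{lemma}

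\begin{proof}
Let $-1<s_1<-1/\tau$. For $\lambda$ close to $1$, the function
\[
w_\lambda(y,s)=\lambda\,w\Bigl(y,-1+\frac{s+1}{\lambda}\Bigr)+m(s+1)\ln\lambda
\]
solves \eqref{flow} on $\C^m\times[-1,s_1]$, with initial value $\lambda w(\cdot,-1)$. By \eqref{conc}, \eqref{wj} and \eqref{Psi}, Lemma \ref{max} applies to
\[
q=w_\lambda-w-2|\lambda-1|\Psi .
\]
Hence $w_\lambda-w\le2|\lambda-1|\Psi$. Divide by $|\lambda-1|$ and let $\lambda\to1$ from either side. This gives
\[
\bigl|w-(s+1)(w_s-m)\bigr|\le2\Psi
\]
for $s\le s_1$, and then on $\C^m\times I$ by continuity.

On $B_1\times[-1/2,-1/\tau]$ it follows that $|w_s|\le C$. In the original variables, $|\phi-\kappa_\tau|\le C$ on $\Omega_\tau$. Evaluating at $(0,-1)$ bounds $\kappa_\tau$, and this in turn bounds $\phi$ on every $\Omega_\tau$.
\end{proof}

For the Hessian we use the maximum principle of Krylov \cite{Kr} and Tso \cite{Ts} in the following form. Let $D\subset\mathbb R^n$ be a domain of diameter $d<\infty$, and let $(a^{kl})$ be positive definite. If $p_t-a^{kl}p_{kl}\le F$ in $D\times(t_0,t_1]$, where $F\ge0$, and $p\le0$ on the parabolic boundary, then
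\begin{equation}\label{ABP}
\sup p\le C(n)\,d^{\frac n{n+1}}\,\bigl\|(\det a^{kl})^{-\frac1{n+1}}F\bigr\|_{L^{n+1}} .
\end{equation}
For our operator $\cL$ we have $n=2m$ and $\det a^{kl}=4^{-2m}e^{-2w_s}$. By Lemma \ref{phase} this determinant is bounded below, uniformly in $\tau$.

\begin{lemma}\label{hess}
For $\tau\ge2$ and $\xi\in\C^m$ we have $v_{i\bar j}\xi^i\bar\xi^j\le C\tau|\xi|_\tau^2$ on $\Omega_\tau$.
\end{lemma}

\begin{proof}
Take $\delta>0$ with $\delta|\xi|_\tau\le1$, and let
\[
q(x,t)=\frac1{\delta^2}\left(\frac1{2\pi}\int_0^{2\pi}v(x+\delta e^{\sqrt{-1}\theta}\xi,t)\,d\theta-v(x,t)\right).
\]
Then $q\ge0$ by plurisubharmonicity. Translates of $v$ are solutions, so $\cL_vq\le0$ by \eqref{conc}. Put
\[
M(\sigma)=\sigma^{-1}\sup_{\Omega_\sigma}q,\qquad M^*=\sup_{j\ge0}M(K^j\tau).
\]
By \eqref{nest}, $\delta|\xi|_{K^j\tau}\le1$ for all $j$. Lemma \ref{bar} then gives $M^*\le C\delta^{-2}<\infty$. We shall prove that
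\begin{equation}\label{iter}
M(\tau)\le\tfrac12M^*+C|\xi|_\tau^2 .
\end{equation}

The function $\tilde q(y,s)=\tau^{-1}q(T_\tau y,\tau s)$ is the same difference quotient for $w$, in the direction $T_\tau^{-1}\xi$. It satisfies $\cL\tilde q\le0$. Since $T_\tau D_j\times[-\tau,-1]\subset\Omega_{K^{j+1}\tau}$, we have
\begin{equation}\label{qj}
0\le\tilde q\le K^{j+1}M^*\quad\text{on }\overline D_j\times I .
\end{equation}

Fix $N$, and choose a smooth cutoff $\eta\ge0$, depending only on $N$, that equals $1$ on $B_{2\exp(NK^2)}\supset D_N$. In $\int\eta\tilde q\,dy$ we move the difference quotient onto $\eta$. The first order term averages to zero, and $|w|\le C_N$ within distance $1$ of the support of $\eta$. Hence
\[
\|\tilde q\|_{L^1(D_N\times I)}\le C_N|\xi|_\tau^2 .
\]
With $\beta=1/(2m+1)$, this and \eqref{qj} give
\[
\|\tilde q\|_{L^{2m+1}(D_N\times I)}\le C_N|\xi|_\tau^{2\beta}(M^*)^{1-\beta}.
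\]

Now let $(y,s)\in B_1\times[-1/2,-1/\tau]$. There $\Psi\le C$, so Lemma \ref{key} gives some $j<N$ with $K^jh_j(y,s)\le C/N$. On $D_j\times I$ consider
\[
p=(s+1)\tilde q-\frac{K^{j+1}M^*}{\ln2}\,h_j .
\]
By \eqref{qj}, $p\le0$ on the parabolic boundary. Also $\cL p\le\tilde q$. Applying \eqref{ABP} and evaluating at $(y,s)$, we obtain
\[
\tilde q(y,s)\le\frac CN\,M^*+C_N|\xi|_\tau^{2\beta}(M^*)^{1-\beta},
\]
where $C$ is independent of $N$. Choose $N\ge4C$ and use Young's inequality. This proves \eqref{iter}.

The constant in \eqref{iter} does not depend on $\tau$, $\xi$ or $\delta$. So we may apply \eqref{iter} with $K^j\tau$ in place of $\tau$, and \eqref{nest} yields $M(K^j\tau)\le\frac12M^*+C|\xi|_\tau^2$ for every $j$. Since $M^*$ is finite, $M^*\le2C|\xi|_\tau^2$. As $\delta\to0$ we have $q\to v_{i\bar j}\xi^i\bar\xi^j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
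Let $G_\tau$ be the Hermitian form $\tau|\xi|_\tau^2$. Lemma \ref{hess} at the point $(0,-1)$ bounds $G_\tau$ from below by a fixed positive form. On the other hand $\det G_\tau=e^{\kappa_\tau}\le C$. It follows that $G_\tau\le C\,\mathrm{Id}$ for all $\tau\ge2$. Lemma \ref{hess} now gives $g\le C\,\mathrm{Id}$ everywhere. Since $\det g=e^\phi$ is bounded below,
\[
C^{-1}\mathrm{Id}\le g\le C\,\mathrm{Id}\quad\text{on }\C^m\times(-\infty,-1].
\]

We use the interior estimate of Sherman and Weinkove \cite{SW}. It says that a K\"ahler-Ricci flow on $B_1\times[-1,0]$ with $\Lambda^{-1}\mathrm{Id}\le g\le\Lambda\,\mathrm{Id}$ satisfies $|Dg|(0,0)\le C(m,\Lambda)$. Applied to $g(x_0+Rx,t_0+R^2t)$, it gives $|Dg|(x_0,t_0)\le C/R$ for every $R$. So $g$ and $\phi=\ln\det g$ are independent of $x$. Then $\partial_tg_{i\bar j}=\phi_{i\bar j}=0$, and $\phi$ is a constant $a$.

Thus $v-at-g_{i\bar j}z^i\bar z^j$ is pluriharmonic and independent of $t$. From $G_\tau\le C\,\mathrm{Id}$ and \eqref{U} we get $U(x,-1)\le C(1+|x|^2)$. A harmonic function with such an upper bound is a polynomial of degree at most two.
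\end{proof}

\section{Proof of Theorem \ref{C}}

We use the normalizations
\[
\Delta=g^{i\bar j}\partial_i\partial_{\bar j},\qquad \nabla a=\re\bigl(g^{i\bar j}a_{\bar j}\partial_i\bigr),\qquad\langle\nabla a,\nabla b\rangle=(\nabla a)\,b .
\]
Then $\Delta a=\Div\nabla a$, the divergence being taken for the volume measure $dV$ of $g$. Let $Z=g^{i\bar j}f_{\bar j}\partial_i$ and $X=\re Z=\nabla f$. Let $\lambda_1,\dots,\lambda_m>0$ be the eigenvalues of $(f_{i\bar j})$ at $p$, and put $\Lambda=\sum\lambda_j$. The scalar curvature $g^{i\bar j}R_{i\bar j}$ at $p$ equals $m-\Lambda$.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: reduction to $\C^m$.} The field $\operatorname{Im}Z$ is Killing and vanishes at $p$. By Bochner's linearization theorem there are holomorphic coordinates centered at $p$ in which $Z=\sum\lambda_jz^j\partial_j$; see \cite[Proposition 6]{Br}. Since $X$ is complete, its flow extends this chart to a biholomorphism from $\C^m$ onto an open subset of $M$, on which $Z$ has the same form. We work on this copy of $\C^m$ and normalize $f(0)=0$.

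Let $\phi=\ln\det g_{i\bar j}$ and $u=f-\phi$, and normalize the volume so that $dV=e^\phi dx$. The soliton equation says that $u_{i\bar j}=g_{i\bar j}$. The flow of $\operatorname{Im}Z$ is unitary and preserves $f$ and $g$, so it preserves $u$. Hence $Zu=Xu$ is real. Since $(Zu)_{\bar j}=f_{\bar j}$ and both functions vanish at the origin,
\begin{equation}\label{Xu}
\langle\nabla f,\nabla u\rangle=Xu=f .
\end{equation}
Away from the origin $Xf=|\nabla f|^2>0$, so $f>0$ and $du\ne0$ there. Outside the unit ball $f$ has a positive lower bound, and \eqref{Xu} shows that $u\to+\infty$ at infinity. So the sets $\{u<r\}$, $r>u(0)$, are bounded and have smooth boundary.

The operator $\Delta_f=\Delta-X$ is symmetric for the measure
\[
d\mu=e^{-f}dV=e^{-u}dx .
\]
We have $\Delta u=m$ and $\Delta f=\Div X=\Lambda+X\phi$. Together with \eqref{Xu}, these give
\begin{equation}\label{drift}
\Delta_fu=m-f,\qquad \Delta_ff=\Lambda-f,\qquad \Delta_f\phi=\Lambda-m .
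\end{equation}

\emph{Step 2: $\mu$ is finite.} By \eqref{Xu}, the field $Y=f^{-m}\nabla u$ satisfies $\Div Y=0$ away from the origin. Its outward flux through $\{u=r\}$ is therefore a constant $c_0$, and the flux density is positive. Let
\[
k(f)=\int_0^f\sigma^{m-1}e^{-\sigma}\,d\sigma\le(m-1)!\,.
\]
The field $k(f)Y$ is smooth on $\C^m$, and \eqref{Xu} gives $\Div\bigl(k(f)Y\bigr)=e^{-f}$. By the divergence theorem, $\mu(\{u<r\})\le(m-1)!\,c_0$ for all $r$. Thus $\mu(\C^m)<\infty$.

\emph{Step 3: $\Lambda\le m$.} Let $V(r)$ be the Lebesgue measure of $\{u<r\}$. Then
\begin{equation}\label{V}
\int_{u(0)}^\infty e^{-r}V(r)\,dr=\mu(\C^m)<\infty .
\end{equation}
The Euclidean divergences of $X$ and $e^{-u}X$ are $\Lambda$ and $(\Lambda-f)e^{-u}$. Comparing their fluxes through $\{u=r\}$, we find
\[
\int_{\{u<r\}}(\Lambda-f)\,d\mu=\Lambda e^{-r}V(r).
\]
By the coarea formula, the divergence theorem and \eqref{drift},
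\begin{equation}\label{flux}
\begin{aligned}
0\le\frac d{dr}\int_{\{u<r\}}|\nabla u|^2\,d\mu&=\int_{\{u<r\}}(m-f)\,d\mu\\
&=\Lambda e^{-r}V(r)+(m-\Lambda)\,\mu(\{u<r\}).
\end{aligned}
\end{equation}
By \eqref{V}, $e^{-r}V(r)\to0$ along some sequence $r\to\infty$. Hence $\Lambda\le m$.

\emph{Step 4: the case $\Lambda=m$.} Now \eqref{V} and \eqref{flux} give $\int|\nabla u|^2d\mu<\infty$, and \eqref{drift} gives $\Delta_f\phi=0$. Fix $c\in\mathbb R$ and let $\psi=(c-\phi)_+$. Since $\phi=f-u\ge-u$, we have $\psi\le(c+u)_+$. For large $r$ let $\chi=\min\{1,(2-u/r)_+\}$. Multiply $\Delta_f\phi=0$ by $\chi^2\psi$ and integrate by parts. As $\psi\le3r$ on the support of $\chi$,
\[
\int\chi^2|\nabla\psi|^2\,d\mu\le4\int\psi^2|\nabla\chi|^2\,d\mu\le36\int_{\{u>r\}}|\nabla u|^2\,d\mu .
\]
The right side tends to zero as $r\to\infty$. So $\psi$ is constant for every $c$, which means that $\phi$ is constant.

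It follows that $R_{i\bar j}=0$ on $\C^m$, and so every $\lambda_j$ equals $1$. By \eqref{Xu}, the smooth function $f=u+\phi$ satisfies $\frac12x\cdot Df=f$. It is therefore a quadratic form, and $g$ has constant coefficients. Our open subset of $M$ is then complete, hence closed, hence equal to $M$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{proof}
If (a) holds, then $g_{i\bar j}=u_{i\bar j}$ is constant and positive definite. We can write $u$ as the sum of $g_{i\bar j}z^i\bar z^j$, a term $\re Q$ and an affine function, which gives (b). Condition (c) holds with $f=g_{i\bar j}z^i\bar z^j$.

Assume (b). Subtracting $\re Q$ changes neither side of \eqref{KR}, so we may take $Q=0$. Apply Theorem \ref{B} to $v=-tu(x/\sqrt{-t})$ with $T_\tau=\sqrt\tau\,\mathrm{Id}$. Here $u_\tau=u-u(0)$ for all $\tau$, so (i) and (ii) hold. Thus $u=v(\cdot,-1)$ is quadratic.

Assume (c), and write $X=\frac12x\cdot D=\nabla f$. Then $f_{\bar j}=z^ig_{i\bar j}$, and so
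\[
f_{k\bar j}=g_{k\bar j}+z^i\partial_ig_{k\bar j}.
\]
This matrix is Hermitian, so it also equals $g_{k\bar j}+Xg_{k\bar j}$. Differentiating \eqref{KR} twice gives $R_{k\bar j}=-Xg_{k\bar j}$. Hence $(\C^m,g,f)$ is a gradient shrinker with complete soliton field. The origin is a nondegenerate minimum of $f$, and the Ricci curvature vanishes there. By Theorem \ref{C}, $g$ is flat. So $Xg_{k\bar j}=0$, and $g$ is constant. By \eqref{KR}, the smooth function $u+\ln\det g$ is homogeneous of degree two, and is therefore a quadratic form.
\end{proof}

\begin{remark}\label{other}
Theorem \ref{B} covers every linear soliton field. Let $B$ be a complex $m\times m$ matrix, and let $u$ be an entire smooth plurisubharmonic solution to
\begin{equation}\label{lin}
\ln\det u_{i\bar j}=(Bx)\cdot Du-u .
\end{equation}
Then $v=-t\,u\bigl((-t)^{-B}x\bigr)+c(t)$ solves \eqref{flow} when $c'(t)=(m-2\re\operatorname{tr}B)\ln(-t)$. With $T_\tau=\tau^B$ we again have $u_\tau=u-u(0)$. So $u$ is quadratic whenever $u/\ln|x|\to+\infty$.

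Similarly, suppose that an entire smooth plurisubharmonic solution to $\det u_{i\bar j}=1$ satisfies
\[
C^{-1}\sum|z^j|^{a_j}-C\le u\le C\sum|z^j|^{a_j}+C
\]
for some $a_j>0$. Taking $v=u$ and $T_\tau=\operatorname{diag}(\tau^{1/a_j})$, we see that $u$ is quadratic. In particular every $a_j$ equals $2$.
\end{remark}

\begin{remark}\label{sharp}
The logarithmic threshold in Theorem \ref{B} cannot be lowered. We use the rotationally symmetric ansatz of Koiso \cite{Ko} and Cao \cite{Cao}. For $0<\lambda<1$ let
\[
\varphi(r)=r^{1-m}e^{\lambda r}\int_0^r(m-\sigma)\sigma^{m-1}e^{-\lambda\sigma}\,d\sigma .
\]
This function is analytic, and $\varphi(r)=r+O(r^2)$ at $0$. The integral increases on $[0,m]$ and then decreases to $m!\,\lambda^{-m-1}(\lambda-1)<0$. So $\varphi$ has a unique positive zero $A_\lambda$, which is simple. For $\lambda=1$ the integral would be $r^me^{-r}>0$, so $A_\lambda\to\infty$ as $\lambda\to1$.

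Let $s=\ln|x|^2$, and let $r(s)\in(0,A_\lambda)$ solve $r'=\varphi(r)$. Then $r$ is an analytic function of $|x|^2$ with a simple zero at $0$, and $r\to A_\lambda$ exponentially fast as $s\to\infty$. Therefore $u=c+\int_{-\infty}^sr$ is smooth and strictly plurisubharmonic on $\C^m$, with
\[
\det u_{i\bar j}=e^{-ms}r^{m-1}\varphi(r),\qquad u=A_\lambda\ln|x|^2+O(1)\ \text{ at infinity}.
\]
The identity $\varphi'+(m-1)\varphi/r-\lambda\varphi=m-r$ shows that $\ln\det u_{i\bar j}-\lambda r+u$ is constant. Since $r=\frac12x\cdot Du$, a suitable choice of $c$ makes $u$ a solution to \eqref{lin} with $B=\frac\lambda2\mathrm{Id}$.

The ancient solution constructed from $u$ in Remark \ref{other} satisfies (i), and it satisfies (ii) for every $A\le A_\lambda$. It is not quadratic. These examples are also incomplete gradient shrinkers with complete soliton field. Their scalar curvature at the origin is $m(1-\lambda)$, so the inequality in Theorem \ref{C} cannot be improved to a positive gap.
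\end{remark}

\end{document}
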